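\documentclass{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\cqed}{\hfill{\tiny ($\Box$)}\par\medskip}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{Partitioning digraphs into paths with prescribed initial vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of vertices of a digraph is {\bf independent} if it spans no arc. A {\bf path partition} is a collection of disjoint directed paths which together cover all vertices. Gallai and Milgram \cite{GM} proved that a digraph with independence number $\alpha$ has a path partition with at most $\alpha$ paths. Bessy \cite{Bessy} conjectured in 2008 that, if the digraph is also $\alpha$-strong, then the paths can be made to start in any $\alpha$ prescribed vertices, and he proved this for $\alpha=2$. In this paper we prove the conjecture for all $\alpha$. It follows from a Hall-type condition which guarantees a path partition with a given set of initial vertices. The same condition shows that every $\alpha$-strong digraph with independence number $\alpha$ has a cycle factor all of whose cycles meet a prescribed largest acyclic set.\\

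\noindent{\bf Keywords:} Path partition, Connectivity, Independence number, In-branching, Cycle factor, Chv\'atal--Erd\H{o}s condition
\end{abstract}

\section{Introduction}

Notation not defined here can be found in \cite{BJG}. Digraphs are finite and have no loops or parallel arcs, but they may have cycles of length 2. Paths and cycles are directed, and a single vertex counts as a path. We write $\alpha(D)$ for the size of a largest independent set of $D$. Our starting point is the Gallai--Milgram theorem.

\begin{theorem}[Gallai and Milgram \cite{GM}]\label{thm:GM}
Every digraph $D$ has a path partition with at most $\alpha(D)$ paths.
\end{theorem}

A digraph is {\bf $k$-strong} if it has more than $k$ vertices and no set of fewer than $k$ vertices leaves a non-strong digraph when deleted. Thus every non-empty digraph is $0$-strong. The largest such $k$ is denoted by $\kappa(D)$. A {\bf cycle factor} is a collection of disjoint cycles covering all vertices.

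Chv\'atal and Erd\H{o}s \cite{CE} proved that an undirected graph on at least three vertices is hamiltonian if its connectivity is at least its independence number. This fails for digraphs, but the following is true.

\begin{theorem}[Jackson and Ordaz \cite{JO85}]\label{thm:JO}
Every digraph $D$ with $\kappa(D)\geq\alpha(D)$ has a cycle factor.
\end{theorem}

Theorem \ref{thm:GM} does not say where the paths start. Bessy conjectured that under the hypothesis of Theorem \ref{thm:JO} the initial vertices can be chosen freely.

\begin{conjecture}[Bessy \cite{Bessy}]\label{conj:B}
Let $D$ be a digraph with $\kappa(D)\geq\alpha(D)=\alpha$ and let $x_1,\ldots,x_\alpha$ be distinct vertices. Then $D$ has a path partition $P_1,\ldots,P_\alpha$ such that $P_i$ starts in $x_i$ for every $i$.
\end{conjecture}

The case $\alpha=1$ follows from Camion's theorem that strong semicomplete digraphs are hamiltonian (see \cite{BJG}). The case $\alpha=2$ is the main result of \cite{Bessy}. To our knowledge no further case was known. We prove the following theorem, which is Theorem \ref{thm:GM} when $k=0$ and Conjecture \ref{conj:B} when $k=\alpha(D)$.

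\begin{theorem}\label{thm:main}
Let $D$ be a $k$-strong digraph, where $0\leq k\leq\alpha(D)$, and let $T$ be a set of $k$ vertices of $D$. Then $D$ has a path partition with at most $\alpha(D)$ paths in which every vertex of $T$ is an initial vertex.
\end{theorem}

The connectivity in Conjecture \ref{conj:B} cannot be lowered for any $\alpha\geq 2$. To see this, take an independent set $X$ of size $\alpha$, a complete digraph on a set $S$ of size $\alpha-1$, and one more vertex $t$. Add all arcs between $S$ and $X$ in both directions, all arcs from $X$ to $t$ and all arcs from $t$ to $S$. This digraph is $(\alpha-1)$-strong and has independence number $\alpha$. No path partition has $S\cup\{t\}$ as its set of initial vertices, because the $\alpha$ vertices of $X$ would need distinct predecessors in $S$.

We derive Theorem \ref{thm:main} from a local condition. For $X\subseteq V(D)$, let $N_D^-(X)$ be the set of vertices outside $X$ that have an out-neighbour in $X$. A {\bf sink} is a vertex of out-degree zero. The sinks of a digraph $G$ form an independent set, and we let $\alpha^*(G)$ be the size of a largest independent set of $G$ that contains all sinks of $G$. Clearly $\alpha^*(G)\leq\alpha(G)$. For the empty digraph both numbers are zero.

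\begin{theorem}\label{thm:hall}
Let $D=(V,A)$ be a digraph and let $T\subseteq V$. Suppose that
\[
|N_D^-(X)|\geq\alpha^*(D[X])\qquad\text{for every }X\subseteq V\setminus T.
\]
Then $D$ has a path partition whose set of initial vertices is exactly $T$.
\end{theorem}

If $\alpha^*(D[X])$ is replaced by the number of sinks of $D[X]$, then the condition becomes necessary. Indeed, each such sink ends a maximal subpath inside $X$, and these subpaths have distinct predecessors in $N_D^-(X)$.

Theorem \ref{thm:hall} also gives control over the cycles in Theorem \ref{thm:JO}. Following \cite{JO90}, let $\alpha_1(D)$ be the size of a largest {\bf acyclic set}, that is, a set of vertices inducing no cycle. Let $\alpha_2(D)$ be the size of a largest set inducing no cycle of length 2. Then $\alpha(D)\leq\alpha_1(D)\leq\alpha_2(D)$.

Jackson and Ordaz conjectured that $\kappa(D)\geq\alpha_2(D)+1$ forces a hamiltonian cycle (see \cite{JO90}). Jackson \cite{Jackson} showed that connectivity $2^{\alpha_2}(\alpha_2+2)!$ suffices. Ai and Shi \cite{AS} reduced this to a quadratic function of $\alpha_2$, and Li and Ning \cite{LN} to a near-linear one. The next theorem allows several cycles, but it only assumes $\kappa(D)\geq\alpha(D)$.

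\begin{theorem}\label{thm:cycles}
Let $D=(V,A)$ be a digraph with $\kappa(D)\geq\alpha(D)$. Let $H\subseteq V$ be such that
\begin{equation}\label{eq:star}
\text{every independent set $J\subseteq V\setminus H$ has at least $|J|$ out-neighbours in $H$.}
\end{equation}
Then $D$ has a cycle factor in which every cycle contains a vertex of $H$. Every largest acyclic set satisfies \eqref{eq:star}, so $D$ has a cycle factor with at most $\alpha_1(D)$ cycles.
\end{theorem}

Here too the connectivity is best possible, since the complete bipartite digraph with parts of sizes $\alpha-1$ and $\alpha$ has no cycle factor. The bound on the number of cycles is attained when $\alpha_1=2$, by the 2-strong non-hamiltonian digraphs with $\alpha_2=2$ described in \cite{JO90}. We do not know whether $\alpha(D)$ cycles always suffice.

Our approach shares its use of in-branchings with an argument of Bang-Jensen, D\'epr\'es and Yeo \cite{BDY}, who studied spanning eulerian subdigraphs of semicomplete digraphs with some arcs deleted. They record the connectivity they wish to preserve by in-branchings and exchange arcs along alternating paths. If the exchanges get stuck in a set $X$, then the branching arcs entering $X$ have distinct tails. The connectivity of the digraph makes these tails numerous, and their number is weighed against the amount of non-adjacency.

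We also work with unions of in-branchings, and we weigh the distinct tails of arcs entering $X$ against the independent sets inside $X$. In our setting, however, an exchange may close a cycle, so we cannot follow one alternating path at a time. Instead we handle whole families of branchings at once and count modulo 2.

The counting in Claims 4 and 5 below is the homological proof of the topological version of Hall's theorem, due to Aharoni and Haxell \cite{AH} and Meshulam \cite{Meshulam}. Claim 2 is a standard form of the nerve lemma (see \cite{Bjorner}). We include both arguments for completeness. Complexes of directed forests were studied by Kozlov \cite{Kozlov}, and Lov\'asz \cite{Lovasz} earlier used the homology of branchings to partition highly connected digraphs into trees with prescribed roots and sizes. The new ingredient is Claim 3.

A {\bf complex} is a finite family of finite sets which contains $\emptyset$ and is closed under taking subsets. A {\bf $j$-chain} of a complex $K$ is a family of members of $K$, each of size $j$. Chains are added modulo 2. The {\bf boundary} of a chain $c$ is
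\[
\partial c=\sum_{F\in c}\ \sum_{a\in F}\{F\setminus\{a\}\}.
\]
Let $\eta(K)$ be the least $j\geq 0$ such that some $j$-chain with boundary zero is not the boundary of a $(j+1)$-chain of $K$. If there is no such $j$, put $\eta(K)=\infty$. In other words, $\eta(K)\geq t$ means that the reduced homology of $K$ over $\mathbb{F}_2$ vanishes in all dimensions up to $t-2$. We always have $\eta(K)\geq0$, and $\eta(K)\geq 1$ whenever $K\neq\{\emptyset\}$.

The {\bf join} of two complexes on disjoint ground sets is $K*L=\{F\cup F':F\in K,\ F'\in L\}$. The only facts we need from topology are the following consequences of the K\"unneth formula and the Mayer--Vietoris sequence.

\begin{lemma}[see \cite{Hatcher}]\label{lem:top}
Let $K$ and $L$ be complexes.
\begin{description}
\item[(i):] If their ground sets are disjoint, then $\eta(K*L)\geq\eta(K)+\eta(L)$.
\item[(ii):] $\eta(K\cup L)\geq\min\{\eta(K),\,\eta(L),\,\eta(K\cap L)+1\}$.
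\end{description}
\end{lemma}

\section{Proof of Theorem \ref{thm:hall}}

\begin{proof}
An {\bf in-forest} of a digraph $G$ is a set $F$ of arcs such that $F$ contains no cycle and every vertex is the tail of at most one arc of $F$. So $F$ is the arc set of a union of disjoint in-branchings. For $X\subseteq V(G)$, let $\Delta(G,X)$ be the complex of those in-forests of $G$ whose arcs all have their heads in $X$. We write $\Delta(G)$ for $\Delta(G,V(G))$.

We first record what is gained from the tails of the arcs entering a set.

\medskip
{\bf Observation 1:} {\em For every digraph $G$ and every $X\subseteq V(G)$,
\[
\eta(\Delta(G,X))\geq\eta(\Delta(G[X]))+|N_G^-(X)|.
\]}

{\em Proof of Observation 1:} For $u\in N_G^-(X)$, let $P_u$ be the complex consisting of $\emptyset$ and the one-element sets $\{ux\}$, where $ux$ is an arc with $x\in X$. Then $\eta(P_u)\geq1$.

A cycle whose arcs all have their heads in $X$ lies in $G[X]$. Hence a member of $\Delta(G,X)$ is obtained by choosing, independently, an in-forest of $G[X]$ and at most one arc into $X$ from each $u\in N_G^-(X)$. That is, $\Delta(G,X)$ is the join of $\Delta(G[X])$ and all the complexes $P_u$. Now apply Lemma \ref{lem:top}(i).\cqed

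{\bf Claim 2:} {\em Let $K_1,\ldots,K_m$ be complexes, where $m\geq1$, and let $t$ be an integer. Suppose that $\eta(\bigcap_{i\in S}K_i)\geq t-|S|+1$ for every non-empty $S\subseteq\{1,\ldots,m\}$. Then $\eta(K_1\cup\cdots\cup K_m)\geq t$.}

\medskip
{\em Proof of Claim 2:} We use induction on $m$, the case $m=1$ being trivial. Let $K=K_1\cup\cdots\cup K_{m-1}$. We have $\eta(K_m)\geq t$ by assumption and $\eta(K)\geq t$ by induction. The complexes $K_i\cap K_m$ with $i<m$ satisfy the hypothesis with $t-1$ in place of $t$, and their union is $K\cap K_m$. So $\eta(K\cap K_m)\geq t-1$ by induction, and Lemma \ref{lem:top}(ii) completes the step.\cqed

{\bf Claim 3:} {\em Every digraph $G$ satisfies $\eta(\Delta(G))\geq|V(G)|-\alpha^*(G)$.}

\medskip
{\em Proof of Claim 3:} We use induction on $|V(G)|+|A(G)|$. Let $n=|V(G)|$ and let $U$ be the set of vertices of $G$ that are not sinks. If $U=\emptyset$, then $\alpha^*(G)=n$ and there is nothing to prove. So assume that $U\neq\emptyset$.

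\medskip
{\em Case 1: There is a non-empty set $S\subseteq U$ such that $S\neq V(G)$ and no arc leaves $S$.}

Let $G_1=G[S]$ and let $G_2$ be obtained from $G$ by deleting the arcs of $G_1$. The digraph $G_1$ has fewer vertices than $G$. It has at least one arc, as $S\subseteq U$ and no arc leaves $S$, so $G_2$ has fewer arcs than $G$. Thus the induction hypothesis applies to both.

The arcs of $G_1$ have their tails in $S$ and the arcs of $G_2$ have their tails outside $S$. Moreover, a cycle of $G$ which meets $S$ stays in $S$, so every cycle lies in $G_1$ or in $G_2$. It follows that $\Delta(G)=\Delta(G_1)*\Delta(G_2)$. By Lemma \ref{lem:top}(i) and induction,
\begin{equation}\label{eq:join}
\eta(\Delta(G))\geq\bigl(|S|-\alpha^*(G_1)\bigr)+\bigl(n-\alpha^*(G_2)\bigr).
\end{equation}

For $i=1,2$, let $I_i$ be an independent set of $G_i$ of size $\alpha^*(G_i)$ containing all sinks of $G_i$. The vertices of $S$ and the sinks of $G$ are sinks of $G_2$, so they all belong to $I_2$. In particular $G$ has no arc between $S$ and $I_2\setminus S$. Therefore $I_1\cup(I_2\setminus S)$ is independent in $G$. This set contains all sinks of $G$, because none of them lies in $S$. Hence
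\[
\alpha^*(G)\geq\alpha^*(G_1)+\alpha^*(G_2)-|S|,
\]
and \eqref{eq:join} gives $\eta(\Delta(G))\geq n-\alpha^*(G)$.

\medskip
{\em Case 2: Every non-empty set $S\subseteq U$ with $S\neq V(G)$ is left by some arc.}

For $v\in U$, let $K_v=\Delta(G,V(G)\setminus\{v\})$. This is the complex of in-forests with no arc entering $v$. Let $F$ be any in-forest of $G$. As $F$ has no cycle, some $v\in U$ is entered by no arc of $F$ whose tail is in $U$. But every arc of $G$ has its tail in $U$, so $F\in K_v$. This shows that $\Delta(G)=\bigcup_{v\in U}K_v$.

For a non-empty $S\subseteq U$ we have $\bigcap_{v\in S}K_v=\Delta(G,V(G)\setminus S)$. By Claim 2, with $t=n-\alpha^*(G)$, it suffices to prove that
\begin{equation}\label{eq:nerve}
\eta\bigl(\Delta(G,V(G)\setminus S)\bigr)\geq n-\alpha^*(G)-|S|+1.
\end{equation}
If $S=V(G)$, then the right-hand side is $1-\alpha^*(G)\leq0$, so \eqref{eq:nerve} holds.

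Now let $S\neq V(G)$. Some arc leaves $S$, so $N_G^-(V(G)\setminus S)\neq\emptyset$. Observation 1 and induction give
\[
\eta\bigl(\Delta(G,V(G)\setminus S)\bigr)\geq n-|S|-\alpha^*(G-S)+1.
\]
Since $S\subseteq U$, every sink of $G$ is a sink of $G-S$. So an independent set of $G-S$ containing all sinks of $G-S$ is an independent set of $G$ containing all sinks of $G$. Thus $\alpha^*(G-S)\leq\alpha^*(G)$, and \eqref{eq:nerve} follows.\cqed

We now return to the digraph $D$ and the set $T$ of the theorem, and put $W=V\setminus T$. By Observation 1, Claim 3 and the hypothesis, every $X\subseteq W$ satisfies
\begin{equation}\label{eq:surplus}
\eta(\Delta(D,X))\geq|X|-\alpha^*(D[X])+|N_D^-(X)|\geq|X|.
\end{equation}

{\bf Claim 4:} {\em For every $X\subseteq W$ we can choose an $|X|$-chain $c_X$ of $\Delta(D,X)$ in such a way that $c_\emptyset=\{\emptyset\}$ and $\partial c_X=\sum_{v\in X}c_{X\setminus\{v\}}$ for all $X\subseteq W$.}

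\medskip
{\em Proof of Claim 4:} We choose the chains in order of increasing $|X|$. Let $X\neq\emptyset$ and put $z=\sum_{v\in X}c_{X\setminus\{v\}}$. This is an $(|X|-1)$-chain of $\Delta(D,X)$. Its boundary is the sum of the chains $c_{X\setminus\{v,w\}}$ over all ordered pairs of distinct vertices $v,w\in X$. Each term occurs twice, so $\partial z=0$. By \eqref{eq:surplus}, $z$ is the boundary of an $|X|$-chain of $\Delta(D,X)$, which we take as $c_X$.\cqed

For a set $F$ of arcs, let $h(F)$ be the set of their heads. Let $n_X$ be the number of in-forests $F\in c_X$ with $h(F)=X$.

\medskip
{\bf Claim 5:} {\em The number $n_X$ is odd for every $X\subseteq W$.}

\medskip
{\em Proof of Claim 5:} We have $n_\emptyset=1$. Let $X\neq\emptyset$ and fix $v\in X$. We count the pairs $(F,a)$ with $F\in c_X$, $a\in F$ and $h(F\setminus\{a\})=X\setminus\{v\}$. Recall that every $F\in c_X$ has $|X|$ arcs and satisfies $h(F)\subseteq X$.

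\begin{itemize}
\item If $h(F)=X$, then $F$ occurs in exactly one pair, in which $a$ is the arc entering $v$.
\item If $h(F)=X\setminus\{v\}$, then exactly two arcs of $F$ have a common head. Either of them can be removed, so $F$ occurs in exactly two pairs.
\item Any other $F$ occurs in no pair.
\end{itemize}

So the number of pairs has the parity of $n_X$. By the definition of the boundary, it also has the parity of the number of members $F'$ of $\partial c_X$ with $h(F')=X\setminus\{v\}$. Now $\partial c_X=\sum_{w\in X}c_{X\setminus\{w\}}$. If $w\neq v$, then no member $F'$ of $c_{X\setminus\{w\}}$ has $h(F')=X\setminus\{v\}$, because no arc of $F'$ enters $w$. Hence $n_X\equiv n_{X\setminus\{v\}}\pmod 2$, and the claim follows by induction on $|X|$.\cqed

By Claim 5 there is an in-forest $F$ of $D$ with $|F|=|W|$ and $h(F)=W$. In the digraph $(V,F)$ every vertex of $W$ has in-degree one and every vertex of $T$ has in-degree zero. All out-degrees are at most one and there is no cycle. So the components of $(V,F)$ are paths, and their initial vertices are precisely the vertices of $T$.
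\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:cycles}}

Both proofs use the following immediate consequence of the definition of a $k$-strong digraph $D=(V,A)$:
\begin{equation}\label{eq:sep}
\text{if $\emptyset\neq X\subseteq V$, then $|N_D^-(X)|\geq k$ or $N_D^-(X)=V\setminus X$.}
\end{equation}
Indeed, in $D-N_D^-(X)$ no vertex outside $X$ can reach $X$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $D=(V,A)$ and $\alpha=\alpha(D)$. Form $D'$ by adding a set $R$ of $\alpha-k$ new vertices together with all arcs from $R$ to $V\setminus T$.

Let $X$ be a non-empty subset of $V\setminus T$. By \eqref{eq:sep}, either $|N_D^-(X)|\geq k$ or $T\subseteq N_D^-(X)$. In both cases $|N_D^-(X)|\geq k$. Therefore
\[
|N_{D'}^-(X)|\geq k+|R|=\alpha\geq\alpha^*(D'[X]).
\]
By Theorem \ref{thm:hall}, $D'$ has a path partition whose set of initial vertices is $T\cup R$. It has exactly $\alpha$ paths. Deleting the vertices of $R$ leaves a path partition of $D$ with at most $\alpha$ paths in which every vertex of $T$ is initial.
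\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cycles}]
Let $\kappa=\kappa(D)$. Form $D'$ from $D$ by splitting every $u\in H$ into two vertices $u^-$ and $u^+$, where $u^-$ receives the arcs entering $u$ and $u^+$ receives the arcs leaving $u$. The arcs of $D'$ correspond bijectively to those of $D$. Let $T=\{u^+:u\in H\}$.

\medskip
{\bf Claim 6:} {\em Every non-empty $X'\subseteq V(D')\setminus T$ satisfies $|N_{D'}^-(X')|\geq\alpha^*(D'[X'])$.}

\medskip
{\em Proof of Claim 6:} Let $X\subseteq V$ be obtained from $X'$ by replacing each $u^-$ by $u$. Let $I$ be an independent set of $D'[X']$ of size $\alpha^*(D'[X'])$ containing all sinks of $D'[X']$. Every vertex $u^-\in X'$ is such a sink. So $I=\{u^-:u\in H\cap X\}\cup J$ for some $J\subseteq X\setminus H$, and
\[
\alpha^*(D'[X'])=|H\cap X|+|J|.
\]
The set $J$ is independent in $D$, and $D$ has no arc from $J$ to $H\cap X$.

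Let $H_0$ be the set of vertices of $H\cap X$ with no out-neighbour in $X$. Each $u\in N_D^-(X)$ gives a vertex of $N_{D'}^-(X')$, namely $u^+$ if $u\in H$ and $u$ otherwise. Each $u\in(H\cap X)\setminus H_0$ gives a further such vertex, namely $u^+$. Hence
\[
|N_{D'}^-(X')|\geq|N_D^-(X)|+|H\cap X|-|H_0|,
\]
and it suffices to prove that
\begin{equation}\label{eq:last}
|N_D^-(X)|\geq|H_0|+|J|.
\end{equation}

The set $H_0\cup J$ is independent in $D$, since no arc goes from $H_0$ to $X$ and no arc goes from $J$ to $H_0\cup J$. So $|H_0|+|J|\leq\alpha(D)\leq\kappa$, and \eqref{eq:last} holds if $|N_D^-(X)|\geq\kappa$.

Otherwise \eqref{eq:sep} shows that $N_D^-(X)=V\setminus X$, and this set has fewer than $\kappa$ vertices. Every vertex of $D$ has out-degree at least $\kappa$, and so it has an out-neighbour in $X$. Thus $H_0=\emptyset$. By \eqref{eq:star}, the set $J$ has at least $|J|$ out-neighbours in $H$. None of them lies in $X$, so $|N_D^-(X)|=|V\setminus X|\geq|J|$. This proves \eqref{eq:last}.\cqed

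By Claim 6 and Theorem \ref{thm:hall}, $D'$ has a partition into $|H|$ paths whose initial vertices are the vertices of $T$. The $|H|$ vertices $u^-$ are sinks of $D'$, so they are precisely the terminal vertices of these paths. The corresponding arcs of $D$ therefore give every vertex in-degree one and out-degree one, that is, they form a cycle factor. A cycle of this factor that avoided $H$ would be a cycle in a union of disjoint paths of $D'$. Hence every cycle meets $H$, and there are at most $|H|$ cycles.

Finally, let $H$ be a largest acyclic set and let $J\subseteq V\setminus H$ be independent. Let $H_J$ be the set of out-neighbours of $J$ in $H$. The vertices of $J$ are sinks of the subdigraph induced by $(H\setminus H_J)\cup J$, so this set is acyclic. The maximality of $|H|$ gives $|H_J|\geq|J|$, which is \eqref{eq:star}.
\end{proof}

\end{document}
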